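\documentclass[12pt,a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sep}{\operatorname{Sep}}

\title{Slit domains and the Ito--Yoshinaga partition
of hyperplane arrangement complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ito and Yoshinaga that the
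complement of a complexified real arrangement splits into explicit
contractible semi-algebraic pieces whose closures are a basis of
Borel-Moore homology. We also recover their expansion of logarithmic
forms in this basis. No Morse theory or minimal CW complex is used.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An ordered open cover of a space yields a partition: remove from each
open set the ones that precede it. For a well chosen cover the pieces
are contractible and display the homology, as in the following example.

\begin{example}
\label{ex:line}
Let $\M$ be the complement in $\C$ of $n$ real points. These cut $\R$
into open intervals $C_1,\dots,C_{n+1}$, and the slit planes
$U_k=(\C\setminus\R)\cup C_k$ cover $\M$. The resulting partition is
$\M=U_1\sqcup C_2\sqcup\dots\sqcup C_{n+1}$.
\end{example}

For an arbitrary real hyperplane arrangement, Ito and Yoshinaga
\cite{IY} attached to each chamber $C$ a semi-algebraic subset $S(C)$
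of the complexified complement $\M$. They proved that
\begin{itemize}
\item[(i)] the sets $S(C)$ are contractible manifolds which partition
$\M$,
\item[(ii)] their closures give a basis of $H^{BM}_*(\M,\Z)$, and
\item[(iii)] the Poincar\'e dual of a product of logarithmic $1$-forms
is, up to an explicit sign, an explicit sum of these closures.
\end{itemize}
Their proof of (i) establishes disjointness in three cases, using lemmas
on separating hyperplanes, and then establishes covering. Their proofs
of (ii) and (iii) compute intersection numbers with the cells of the
minimal CW complex of \cite{Y}, which comes from the Morse theory of
Lefschetz's hyperplane section theorem.

Our aim is to prove (i)--(iii) by the method of Example \ref{ex:line}.
A convexity argument shows that the $S(C)$ are the successive
differences of a cover of $\M$ by slit domains. This gives (i) at once,
and it reduces (ii) to the long exact sequence of an open subset.
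Statement (iii) is a computation of the degree of a map to a torus.
We use no prior result on the topology of arrangements, and we do not
need the extra conditions on the flag in \cite[Assumption 2.1]{IY}.

The idea of ordering the chambers and taking successive differences is
due to Delucchi \cite{Del}, who applied it to the Salvetti complex.
Lofano and Paolini \cite{LP} isolated the notion of a valid order,
constructed such orders from the point of each chamber nearest to a
generic point, and observed that the polar order of \cite{SS} is valid.
Our Lemma \ref{lem:first} is an analogue of their validity condition.
Closest to this paper, Petersen and Tosteson \cite{PT} viewed a valid
order as an enumeration of an open cover. They obtained a filtration
whose cells form a basis of Borel-Moore homology, and noted its
similarity to \cite{IY}. What we add is the identification of the sets
$S(C)$ themselves as such differences, and the direct proof of
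(i)--(iii) that results. From \cite{IY} we keep the definitions, the
observation that $S(C)$ is star-shaped, the description of its closure,
and the device of taking the lowest point of a chamber of the
hyperplanes parallel to a given vector.

\section{Preliminary}
\label{sec:prel}

Let $\A=\{H_1,\dots,H_n\}$, $H_i=\{\alpha_i=0\}$, be an arrangement of
affine hyperplanes in $\R^\ell$. We write $\ch(\A)$ for its set of
(open) chambers and $\M=\C^\ell\setminus\bigcup_i H_{i,\C}$ for the
complexified complement. A \emph{flat} is a nonempty intersection of
members of $\A$, the space $\R^\ell$ included. The linear subspace of
directions of an affine subspace $X$ is denoted by $\tau(X)$. For a
linear subspace $W\subset\R^\ell$ and a vector $v$, put
$$
\A_{[W]}=\{H\in\A\mid W\subset\tau(H)\},\qquad \A_{[v]}=\A_{[\R v]}.
$$

Fix affine coordinates $h_1,\dots,h_\ell$ on $\R^\ell$, and set
$\F^q=\{h_{q+1}=\dots=h_\ell=0\}$ and $\F^{-1}=\emptyset$. We assume
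that this flag is generic:
\begin{itemize}
\item[(G)] a flat of codimension $q$ meets $\F^q$ in a single point and
misses $\F^{q-1}$.
\end{itemize}
Let $\ch^q_\F(\A)$ be the set of chambers which meet $\F^q$ and miss
$\F^{q-1}$.

\begin{definition}
The \emph{height} of a point $x\in\F^q\setminus\F^{q-1}$ is the pair
$(q,|h_q(x)|)$, where $h_0=0$. Heights are compared lexicographically.
\end{definition}

The points at most as high as $x$ form the convex set
$\{y\in\F^q\mid |h_q(y)|\leq|h_q(x)|\}$, and the strictly lower points
are given by the strict inequality. So if $y$ is strictly lower than
$x$, then so is every point of the segment $[y,x)$. Consequently:
\begin{itemize}
\item[(L)] in a convex set, a locally lowest point is a lowest point,
and the lowest points form a convex subset.
\end{itemize}

\begin{lemma}
\label{lem:low}
Let $D$ be a chamber of a subarrangement $\B\subset\A$. Then
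$\overline{D}$ has a unique lowest point $m_D$. Let $X_D$ be the
intersection of all hyperplanes of $\A$ through $m_D$, and let
$q=\codim X_D$. Then
\begin{itemize}
\item[$(1)$] $X_D$ is an intersection of hyperplanes of $\B$, and
$X_D\cap\F^q=\{m_D\}$;
\item[$(2)$] $D$ meets $\F^q$ and misses $\F^{q-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the least $k$ for which the polyhedron $\overline{D}\cap\F^k$ is
nonempty. On it $h_k$ has constant sign, so $|h_k|$ is affine and
attains its minimum. Hence $\overline{D}$ has a lowest point $m$.

Let $X$ be the intersection of the hyperplanes of $\B$ through $m$, and
let $r=\codim X$. Since $\overline{D}$ contains a neighborhood of $m$
in $X$, the point $m$ is lowest in $X$ by (L). By (G) this means that
$X\cap\F^r=\{m\}$. There are only finitely many points of this form, so
$m$ is unique by (L). If some $H\in\A$ passed through $m$ without
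containing $X$, then $X\cap H$ would be a flat of codimension $r+1$
meeting $\F^r$, against (G). Thus $X=X_D$ and $r=q$, which proves (1).

As the lowest point $m$ is not in $\F^{q-1}$, no point of $D$ is. The
projection onto $\F^q$ along $\tau(X)$ fixes $m$ and preserves the
equations of the hyperplanes through $m$. It therefore sends points of
$D$ near $m$ into $D\cap\F^q$, which proves (2).
\end{proof}

In particular, a chamber $C$ of $\A$ lies in $\ch^q_\F(\A)$ exactly when
$\codim X_C=q$. Then $X_C$ meets $\F^q$ at the point of
$\overline{C}\cap\F^q$ where $|h_q|$ is least. The flags of \cite{IY}
have $h_q>0$ on this set if $q\geq1$, so $X_C$ is the flat defined
there.

Number the chambers of $\A$ as $C_1,\dots,C_N$ so that the heights of
the points $m_{C_k}$ weakly increase, breaking ties arbitrarily. The
word ``first'' will refer to this numbering.

\begin{lemma}
\label{lem:first}
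Let $W\subset\R^\ell$ be a linear subspace, and let $C\in\ch(\A)$ be
contained in $D\in\ch(\A_{[W]})$. Then $C$ is the first chamber of $\A$
contained in $D$ if and only if $W\subset\tau(X_C)$.
\end{lemma}

\begin{proof}
The set $\overline{D}$ is the union of the closures of the chambers in
$D$. So if $C$ is first, then $m_C=m_D$. Hence $X_C=X_D$, and by Lemma
\ref{lem:low} (1) this is an intersection of hyperplanes parallel to
$W$.

Conversely, suppose $W\subset\tau(X_C)$. Then all hyperplanes of $\A$
through $m_C$ belong to $\A_{[W]}$, so $C$ and $D$ coincide in a
neighborhood of $m_C$. Therefore $m_C=m_D$ by (L), and this point lies
in the closure of no other chamber $C'\subset D$. Every such $C'$ has
$m_{C'}$ strictly higher than $m_C$, so $C$ is first.
\end{proof}

\section{The partition}
\label{sec:part}

Choose a point $p_C$ in each chamber $C$. For $x\in\R^\ell$, let
$\Sep(p_C,x)$ be the set of hyperplanes of $\A$ that meet the closed
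segment $[p_C,x]$. We write points of $\C^\ell$ as $x+\ii v$ with
$x,v\in\R^\ell$.

\begin{definition}
The piece of \cite{IY} attached to $C$ is
$$
S(C)=\{x+\ii v\mid v\in\tau(X_C),\
v\notin\tau(H)\text{ for all }H\in\Sep(p_C,x)\}.
$$
The \emph{slit domain} of $C$ is
$$
U(C)=\{z\in\C^\ell\mid
\alpha_i(z)/\alpha_i(p_C)\in\C\setminus\R_{\leq0}
\text{ for all }i\}\subset\M.
$$
\end{definition}

The number $\alpha_i(x+\ii v)$ is real exactly when
$H_i\in\A_{[v]}$, and it then equals $\alpha_i(x)$. Hence
\begin{align}
x+\ii v\in\M&\iff x\text{ lies in a chamber of }\A_{[v]},
\label{eq:M}\\
x+\ii v\in U(C)&\iff x\text{ and }C
\text{ lie in the same chamber of }\A_{[v]}.
\label{eq:U}
\end{align}
The last condition says that $\Sep(p_C,x)\cap\A_{[v]}=\emptyset$, so
\begin{equation}
\label{eq:S}
S(C)=U(C)\cap E_C,\qquad\text{where }E_C=\R^\ell+\ii\tau(X_C).
\end{equation}

\begin{lemma}
\label{lem:star}
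For $C\in\ch^q_\F(\A)$, the set $S(C)$ is a contractible semi-algebraic
manifold of dimension $2\ell-q$.
\end{lemma}

\begin{proof}
The slit plane $\C\setminus\R_{\leq0}$ is open, semi-algebraic and
star-shaped about $1$. Since the $\alpha_i$ are affine, $U(C)$ is open,
semi-algebraic and star-shaped about $p_C$. By \eqref{eq:S}, the same
holds for $S(C)$ inside the real vector space $E_C$, whose dimension is
$2\ell-q$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.10]{IY}}]
\label{thm:main}
We have $\M=\bigsqcup_{C\in\ch(\A)}S(C)$. More precisely, the sets
$U(C)$ cover $\M$, and
$$
S(C_k)=U(C_k)\setminus\bigcup_{j<k}U(C_j).
$$
\end{theorem}

\begin{proof}
Let $z=x+\ii v\in\M$. By \eqref{eq:M}, $x$ lies in a chamber $D$ of
$\A_{[v]}$. By \eqref{eq:U}, the chambers $C$ with $z\in U(C)$ are those
contained in $D$, and there is at least one. Among them, by
\eqref{eq:S}, we have $z\in S(C)$ if and only if $v\in\tau(X_C)$. By
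Lemma \ref{lem:first}, this holds for the first one and for no other.
\end{proof}

\section{Basis of BM-homology}
\label{sec:basis}

We first check that the closure of each piece is an oriented manifold,
and then add the pieces one at a time.

\subsection{Closures and orientations}
\label{subsec:ori}

Let $C\in\ch^q_\F(\A)$, and let $\widetilde{C}$ be the chamber of
$\A_{[\tau(X_C)]}$ that contains $C$. Put
$$
Z(C)=\M\cap\bigl(\widetilde{C}+\ii\tau(X_C)\bigr).
$$

\begin{lemma}
\label{lem:closure}
The closure $\cl_\M(S(C))$ of $S(C)$ in $\M$ is $Z(C)$.
\end{lemma}

\begin{proof}
Write $W=\tau(X_C)$. For $v\in W$ we have $\A_{[v]}\supset\A_{[W]}$.
So by \eqref{eq:M}, the closed subset $\M\cap E_C$ of $\M$ is the
disjoint union of its open subsets $\M\cap(D+\ii W)$,
$D\in\ch(\A_{[W]})$. Hence $Z(C)$ is closed in $\M$, and it contains
$S(C)$ by \eqref{eq:U} and \eqref{eq:S}. For $v$ outside finitely many
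proper subspaces of $W$ we have $\A_{[v]}=\A_{[W]}$, and then
$\widetilde{C}+\ii v\subset S(C)$. Thus $S(C)$ is dense in $Z(C)$.
\end{proof}

Both $S(C)$ and $Z(C)$ are open in $E_C=\R^\ell\oplus\ii\tau(X_C)$. We
orient them as in \cite{IY}, by the coordinates $h_1,\dots,h_\ell$ on
the first summand followed by $dh_{q+1},\dots,dh_\ell$ on $\tau(X_C)$.
For $q=0$, this rule fixes our orientation of $\M$.

\subsection{The exact sequence}

We use the following standard properties of Borel-Moore homology with
integer coefficients (see \cite[Appendix B]{Ful}). Let $Y$ be an
oriented manifold of dimension $d$.
\begin{itemize}
\item[(a)] There is a Poincar\'e duality isomorphism
$H^{BM}_j(Y)\cong H^{d-j}(Y)$. If $Y$ is contractible, then
$H^{BM}_*(Y)$ is infinite cyclic, generated by the fundamental class.
\item[(b)] An oriented submanifold $Z$ which is a closed subset of $Y$
has a class $[Z]\in H^{BM}_{\dim Z}(Y)$, the image of its fundamental
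class. Its restriction to an open subset $Y'$ is $[Z\cap Y']$.
\item[(c)] For an open subset $Y'\subset Y$ there is an exact sequence
$$
\cdots\to H^{BM}_j(Y\setminus Y')\to H^{BM}_j(Y)\to H^{BM}_j(Y')
\to H^{BM}_{j-1}(Y\setminus Y')\to\cdots.
$$
\end{itemize}
The induction below is the one familiar from pavings by affine spaces.

\begin{theorem}[{\cite[Theorem 4.4]{IY}}]
\label{thm:basis}
The group $H^{BM}_{2\ell-q}(\M,\Z)$ is free, with basis
$[\cl_\M(S(C))]$, $C\in\ch^q_\F(\A)$.
\end{theorem}

\begin{proof}
Consider the open sets $\M_k=\bigcup_{j\leq k}U(C_j)$. We show by
induction on $k$ that the classes $[Z(C_j)\cap\M_k]$, $j\leq k$, form a
basis of $H^{BM}_*(\M_k)$. This is trivial for $\M_0=\emptyset$, and
for $\M_N=\M$ it is the theorem.

By Theorem \ref{thm:main}, $S(C_k)=\M_k\setminus\M_{k-1}$ is closed in
$\M_k$. Hence $S(C_k)=Z(C_k)\cap\M_k$ by Lemma \ref{lem:closure}. By (b)
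and induction, the classes $[Z(C_j)\cap\M_k]$ with $j<k$ restrict to a
basis of $H^{BM}_*(\M_{k-1})$. Restriction is therefore surjective in
every degree, and (c) becomes
$$
0\to H^{BM}_*(S(C_k))\to H^{BM}_*(\M_k)\to H^{BM}_*(\M_{k-1})\to0.
$$
By Lemma \ref{lem:star} and (a), the group on the left is infinite
cyclic, and its generator maps to $[Z(C_k)\cap\M_k]$. This completes the
induction.
\end{proof}

\begin{remark}
It follows that $H^q(\M,\Z)$ is free of rank $|\ch^q_\F(\A)|$. This
known count is an ingredient in \cite{IY}, and here it is a consequence.
\end{remark}

\section{Relations with logarithmic forms}
\label{sec:log}

Let $\varphi:H^q(\M,\Z)\to H^{BM}_{2\ell-q}(\M,\Z)$ be Poincar\'e
duality. We normalize it as in \cite{IY}: for every $q$-cycle $\sigma$,
the intersection number $\varphi(\omega)\cdot\sigma$ equals
$\int_\sigma\omega$. Since the groups are free, this determines
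$\varphi$. For $I=(i_1,\dots,i_q)$, put
$$
\omega_I=\omega_{i_1}\wedge\dots\wedge\omega_{i_q},\qquad
\omega_i=\frac{1}{2\pi\sqrt{-1}}\frac{d\alpha_i}{\alpha_i}.
$$
This form vanishes unless $X(I)=H_{i_1}\cap\dots\cap H_{i_q}$ is a flat
of codimension $q$, which we now assume.

By (G), the $\alpha_{i_k}$ are coordinates on $\F^q$, and the hyperplane
$\F^{q-1}$ misses their origin and meets each coordinate axis. It thus
has an equation $\sum_k c_k\alpha_{i_k}=1$ with all $c_k\neq0$. So
exactly one chamber of $\{H_{i_1},\dots,H_{i_q}\}$ misses $\F^{q-1}$,
namely
$$
C_0(I)=\{x\in\R^\ell\mid c_k\alpha_{i_k}(x)<0\text{ for all }k\}.
$$
Changing the signs of the $\alpha_{i_k}$ does not affect $\omega_I$, so
we take them to be positive on $C_0(I)$. Define
$$
\varepsilon(I)=\operatorname{sign}\det
\bigl(\partial\alpha_{i_j}/\partial h_k\bigr)_{1\leq j,k\leq q}.
$$
Because Gram determinants are positive, this is also the orientation of
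the inward normals of $C_0(I)$ in $\R^\ell/\tau(X(I))\cong\tau(\F^q)$,
which is how \cite{IY} defines $\varepsilon(I)$.

\begin{theorem}[{\cite[Theorem 5.1]{IY}}]
\label{thm:log}
We have
$$
\varphi(\omega_I)=(-1)^{q(\ell-q)}\varepsilon(I)\sum_C[\cl_\M(S(C))],
$$
the sum being over the chambers $C\in\ch^q_\F(\A)$ with
$C\subset C_0(I)$ and $\tau(X_C)=\tau(X(I))$.
\end{theorem}

\begin{proof}
Put $W=\tau(X(I))$, and consider the submersion
$$
\theta=(\arg\alpha_{i_1},\dots,\arg\alpha_{i_q}):
\M\longrightarrow(\R/2\pi\Z)^q.
$$
Its fiber over $0$ is $Z=\M\cap(C_0(I)+\ii W)$, which we orient by the
rule of \S\ref{subsec:ori}. The forms $\omega_i$ and
$d\arg\alpha_i/2\pi$ are cohomologous, so $\int_\sigma\omega_I$ is the
degree of $\theta$ on the cycle $\sigma$. For $\sigma$ transverse to
$Z$, this degree and the number $[Z]\cdot\sigma$ are both signed counts
of the points of $\sigma\cap Z$. To compare the signs, it suffices to
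evaluate them on the transverse frame
$(\ii\partial_{h_1},\dots,\ii\partial_{h_q})$. For the degree the sign
is $\varepsilon(I)$, because along $Z$ we have
$$
d\arg\alpha_{i_j}(\ii\partial_{h_k})
=\frac{1}{\alpha_{i_j}}\frac{\partial\alpha_{i_j}}{\partial h_k},
\qquad\alpha_{i_j}>0.
$$
For the intersection number the sign is $(-1)^{q(\ell-q)}$, which comes
from moving these $q$ vectors past a basis of $\ii W$. Hence
$\varphi(\omega_I)=(-1)^{q(\ell-q)}\varepsilon(I)[Z]$.

By \eqref{eq:M}, $Z$ is the disjoint union of the sets
$\M\cap(D+\ii W)$, where $D$ ranges over the chambers of $\A_{[W]}$
contained in $C_0(I)$. By Lemma \ref{lem:first}, passing from $D$ to the
first chamber in it is a bijection onto the set of chambers
$C\subset C_0(I)$ with $W\subset\tau(X_C)$. Such a $C$ misses
$\F^{q-1}$, so $\codim X_C\geq q$ by Lemma \ref{lem:low} (2). This
forces $\tau(X_C)=W$ and $C\in\ch^q_\F(\A)$. Then $D=\widetilde{C}$ and
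$\M\cap(D+\ii W)=Z(C)$, with the same orientation. The formula now
follows from Lemma \ref{lem:closure}.
\end{proof}

\begin{remark}
The cycle $Z$ and its decomposition are also used in \cite{IY}, where
the cycle is traced back to Varchenko and Gel'fand \cite{VG}. Viewing it
as a fiber of $\theta$ removes the need for a basis of $H_q(\M,\Z)$.
\end{remark}

\end{document}
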